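# A maximum-principle proof of the limit shape theorem for the multilayer leaky sandpile

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ballu, Boutillier, Mkrtchyan and Raschel proved that the leaky Abelian sandpile on $\mathbb Z^d\times\{1,\dots,p\}$ has a limit shape on the scale $\log N$, and that its boundary lies in a shell of bounded width. Their proof rests on a Ney–Spitzer theorem for Markov-additive processes, which is proved by Fourier analysis. We give a short, self-contained proof of their theorem, including the bounded width and the $\log\log N$ correction to the radius. One Taylor expansion produces an explicit subsolution and supersolution, and the maximum principle traps the Green function between them.

## 1. Introduction

### The model

Fix $d,p\ge1$. A *site* is a pair $(x,i)\in\mathbb Z^d\times\{1,\dots,p\}$, and $i$ is its *layer*. We are given weights $c(z,i,j)\ge0$ and leakiness parameters $m_i\ge1$ such that
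$$\kappa_i:=m_i\sum_{z,j}c(z,i,j)\in(0,\infty).$$
A site $(x,i)$ holding more than $\kappa_i$ grains may *topple*: it loses $\kappa_i$ grains, and each site $(x+z,j)$ gains $c(z,i,j)$. We start with $N$ grains at the origin of one layer, say at $o=(0,1)$, and topple until no site can. The *shape* in layer $j$ is
$$S_N^j=\{x\in\mathbb Z^d:(x,j)\text{ has toppled}\}.$$

The associated killed random walk has transition matrix
$$P\big((x,i),(x+z,j)\big)=\mu_{ij}(z):=c(z,i,j)/\kappa_i .$$
Its Green function is $G=\sum_{n\ge0}P^n$, and we write $G_j(x)=G(o,(x,j))$. We assume:

- **(A1)** $m_i>1$ for at least one $i$;
- **(A2)** $P$ is irreducible;
- **(A3)** $L_{ij}(t):=\sum_z\mu_{ij}(z)e^{t\cdot z}$ is finite for all $i,j$ and all $t\in\mathbb R^d$.

These are the assumptions of [BBMR] except for aperiodicity, which we do not need.

Let $\rho(t)$ be the spectral radius of the matrix $L(t)$. Put
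$$\mathcal T=\{\rho\le1\},\qquad h(x)=\sup_{t\in\mathcal T}t\cdot x,\qquad B=\{h\le1\},$$
so that $B$ is the polar set of $\mathcal T$. On $\{\rho=1\}$ define $\Gamma=\nabla\rho/|\nabla\rho|$.

Extend $G_j$ to $\mathbb R^d$ by letting $G_j(x)$ be a convex combination of its values at the lattice points $y$ with $\|x-y\|_\infty<1$. One such extension is fixed in [BBMR]; any will do. For a layer $j$, constants $\alpha,\beta>0$ and a direction $u\in\mathbb S^{d-1}$, the radii of [BBMR] are
$$r_{N,u}=\inf\{r>0:NG_j(ru)\le\alpha\},\qquad R_{N,u}=\sup\{r>0:NG_j(ru)\ge\beta\},$$
where $\sup\emptyset=0$. Throughout,
$$k=\frac{d-1}2,\qquad \ell_N=\log N-k\log\log N .$$

**Theorem 1.** *Assume (A1)–(A3). The map $\Gamma$ is a homeomorphism from $\{\rho=1\}$ onto $\mathbb S^{d-1}$, and $\Gamma^{-1}(u)\cdot u=h(u)>0$. Moreover, the following hold in every layer $j$.*

**(a)** *There are $\alpha,\beta>0$ such that, for all $N$, a lattice point $ru$ with $r>0$ belongs to $S_N^j$ if $r<r_{N,u}$, and does not if $r>R_{N,u}$.*

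**(b)** *For any fixed $\alpha,\beta>0$, both $r_{N,u}$ and $R_{N,u}$ equal*
$$\frac{\ell_N}{\Gamma^{-1}(u)\cdot u}+O(1)$$
*as $N\to\infty$, uniformly in $u$. In particular,*
$$\lim_{N\to\infty}\frac{r_{N,u}}{\log N}=\lim_{N\to\infty}\frac{R_{N,u}}{\log N}=\frac1{\Gamma^{-1}(u)\cdot u}\quad\text{uniformly in }u,\qquad \sup_{N\ge1,\;u}\,(R_{N,u}-r_{N,u})<\infty .$$

**(c)** *There is a constant $A$ such that, for all large $N$,*
$$(\ell_N-A)B\cap\mathbb Z^d\ \subset\ S_N^j\ \subset\ (\ell_N+A)B .$$
*Hence $S_N^j/\log N$ converges, uniformly in the direction and in Hausdorff distance, to the convex body $B$, whose boundary is*
$$\mathcal C=\Big\{\frac{u}{\Gamma^{-1}(u)\cdot u}:u\in\mathbb S^{d-1}\Big\}.$$

### Previous work

Alevy and Mkrtchyan [AM] found the limit shape of the uniform nearest-neighbour model on $\mathbb Z^2$. The general result is the main theorem of Ballu, Boutillier, Mkrtchyan and Raschel [BBMR, Theorem 1 and §5.2], who also obtain the $\log\log N$ term. Theirs is the only proof I know of in this generality. It has three parts:

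1. The shape is trapped between two level sets of $G$.
2. A Doob transform and a Ney–Spitzer theorem give $G_j(x)\sim\chi_j(x/|x|)\,|x|^{-k}e^{-h(x)}$.
3. This formula is inverted, uniformly in the direction, using the Lambert function.

Ballu [B2] follows the same plan on isoradial graphs.

The difficulty lies in the theorem quoted in part 2. For one layer it goes back to Ney and Spitzer [NS]. For several layers, Dussaule [D] proves it through a local limit theorem. Ballu [B1] proves it through a Fourier integral, dyadic splitting and Weierstrass preparation. For symmetric walks on one layer there are also the approaches of Michta and Slade [MS], by Bessel functions in the nearest-neighbour case, and of Liu and Slade [LS], by Fourier analysis.

### What is new

The contribution of this paper is the proof. Theorem 1 needs the Green function only up to constant factors, and we obtain that estimate directly from the maximum principle (Proposition 2). The exponent $(d-1)/2$ appears when one takes the divergence of a Lagrange multiplier equation.

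The argument uses no Fourier analysis, limit theorem or large deviation estimate, and no result of the papers above. It does not give the limiting prefactor $\chi_j$, which does not enter the theorem. Beyond calculus and the Markov property, its only input is the following.

**Perron–Frobenius theorem** [S, Chapter 1]. *The spectral radius of an irreducible nonnegative matrix is a positive, algebraically simple eigenvalue, with positive left and right eigenvectors. Every proper principal submatrix has strictly smaller spectral radius.*

Several ideas are borrowed, and we prove them in the form needed. The comparison between the sandpile and $G$ is from [AM, BBMR]. Exponential tilting and the geometry of $\mathcal T$ go back to [H, NS]; for the decay rate as a support function see [BM, LS]. Cutting a path at its returns to one layer is the standard regeneration device, as in [NN]. Our barriers are anisotropic lattice versions of the classical comparison functions $e^{-r}r^{-k}(1\pm r^{-1/2})$ for the operator $1-\Delta$ on $\mathbb R^d$.

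We write $f\asymp g$ if $f/g$ is bounded above and below by positive constants.

## 2. The Green function on one layer

Let $\nu:\mathbb Z^d\to[0,\infty)$, and put
$$g=\sum_{n\ge0}\nu^{*n},\qquad M(t)=\sum_z\nu(z)e^{t\cdot z},\qquad K=\{M\le1\}.$$
In this section $h(x)=\sup_{t\in K}t\cdot x$. In our application $K$ will equal $\mathcal T$.

**Proposition 2.** *Suppose that $M(0)<1$, that $g>0$ on $\mathbb Z^d$, and that $M$ is finite on a neighbourhood of $K$. Then*
$$g(x)\asymp e^{-h(x)}\,(2+h(x))^{-k}\qquad(x\in\mathbb Z^d).$$

**Proof.**

*Step 1: the maximiser of $t\cdot x$.* The set $K$ is convex, and it is closed by Fatou's lemma. For each coordinate vector $e_i$ and each sign there is $n$ with $\nu^{*n}(\pm e_i)>0$. On $K$ we have $\nu^{*n}(\pm e_i)e^{\pm t_i}\le M(t)^n\le1$, so $K$ is compact.

Near $K$ the function $M$ is smooth. Its Hessian is positive definite because the support of $\nu$ spans $\mathbb R^d$. Since $M(0)<1$, the origin is interior to $K$. Thus $h$ is Lipschitz and $h(x)\asymp|x|$.

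If $M(t)=1$, strict convexity gives
$$\nabla M(t)\cdot(t'-t)<0\qquad\text{for all }t'\in K\setminus\{t\}.\tag{1}$$
In particular $\nabla M(t)\cdot t>0$. It follows that for each $x\in\mathbb R^d\setminus\{0\}$ the system
$$M(t)=1,\qquad \nabla M(t)=\lambda x,\qquad\lambda>0\tag{2}$$
has exactly one solution $(t(x),\lambda(x))$, and that $h(x)=t(x)\cdot x$. Indeed, a maximiser of $t\cdot x$ on $K$ solves (2) by Lagrange's rule. Conversely, by (1), any solution is the unique maximiser.

The solution is smooth in $x$, by the implicit function theorem. To check its hypothesis, let $(\xi,\eta)$ lie in the kernel of the linearisation of (2) in $(t,\lambda)$. Then $x\cdot\xi=0$ and $D^2M(t)\xi=\eta x$. So $\xi\cdot D^2M(t)\xi=0$, which forces $\xi=0$ and $\eta=0$.

Hence $h$ is smooth away from $0$. Since $h(y)\ge t(x)\cdot y$ with equality at $y=x$, we have $\nabla h(x)=t(x)$. The functions $h$ and $\lambda$ are positively homogeneous of degrees $1$ and $-1$. In particular $\lambda(x)\asymp|x|^{-1}$.

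Now take the divergence of the identity $\nabla M(\nabla h(x))=\lambda(x)x$. By Euler's relation $x\cdot\nabla\lambda=-\lambda$,
$$\operatorname{tr}\big(D^2M(t(x))\,D^2h(x)\big)=(d-1)\lambda(x).\tag{3}$$

*Step 2: a Taylor expansion.* For fixed $a\ge0$ let $w_a=e^{-h}(2+h)^{-a}$. We claim that
$$\frac{(\nu*w_a)(x)}{w_a(x)}=1+(a-k)\lambda(x)+O(|x|^{-2})\qquad(x\in\mathbb Z^d\setminus\{0\}).\tag{4}$$

Write $t=t(x)$ and $H=D^2h(x)$. Let $Z$ have law $\nu(z)e^{t\cdot z}$, which is a probability law because $M(t)=1$. The left side of (4) is $\mathbb E F(Z)$, where
$$F(z)=e^{-\varepsilon(z)}\left(\frac{2+h(x)}{2+h(x-z)}\right)^{a},\qquad \varepsilon(z)=h(x-z)-h(x)+t\cdot z\ \ge0 .$$
We show that, uniformly in $x$ and in $z\in\mathbb Z^d$,
$$F(z)=1+a\,\frac{t\cdot z}{h(x)}-\frac12\,z\cdot Hz+O\!\left(\frac{|z|^{a+4}}{|x|^2}\right).\tag{5}$$
This is exact for $z=0$, so let $|z|\ge1$.

Suppose first that $|z|\le|x|/2$. On the segment from $x$ to $x-z$, homogeneity gives
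$$D^2h=O(|x|^{-1}),\qquad D^3h=O(|x|^{-2}),\qquad D^2\big[(2+h)^{-a}\big]=O(|x|^{-a-2}).$$
In particular $\varepsilon(z)=O(|z|^2/|x|)$. By Taylor's formula and the inequality $|e^{-\varepsilon}-1+\varepsilon|\le\varepsilon^2$, the two factors of $F(z)$ are
$$1-\frac12\,z\cdot Hz+O\!\left(\frac{|z|^4}{|x|^2}\right)\qquad\text{and}\qquad 1+a\,\frac{t\cdot z}{h(x)}+O\!\left(\frac{|z|^2}{|x|^2}\right).$$
In the second we replaced $1/(2+h(x))$ by $1/h(x)$, which differs from it by $O(|x|^{-2})$. The factors differ from $1$ by $O(|z|^2/|x|)$ and $O(|z|/|x|)$ respectively, so multiplying them gives (5).

Suppose next that $|z|>|x|/2$. Then $0\le F(z)\le(2+h(x))^a=O(|z|^a)$, and the three explicit terms in (5) are $O(|z|^2)$. Since $1\le4|z|^2/|x|^2$, all of these are absorbed by the error term. This proves (5).

Now take expectations in (5). Each moment of $Z$ is bounded uniformly in $x$, because each derivative of $M$ is bounded on $K$. By (2) and (3),
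$$\mathbb E[t\cdot Z]=t\cdot\nabla M(t)=\lambda(x) h(x),\qquad \mathbb E[Z\cdot HZ]=\operatorname{tr}\big(D^2M(t)H\big)=2k\lambda(x).$$
This gives (4).

*Step 3: the maximum principle.* Define the barriers
$$w^\pm=w_k\pm w_{k+1/2}=w_k\big(1\pm(2+h)^{-1/2}\big).$$
They are bounded and satisfy $\frac14w_k\le w^\pm\le2w_k$. By (4) with $a=k$ and $a=k+\frac12$,
$$\nu*w^\pm-w^\pm=w_k\left(\pm\frac{\lambda}{2\sqrt{2+h}}+O(|x|^{-2})\right).$$
The first term in the bracket has order $|x|^{-3/2}$, so it determines the sign for large $x$. Also $g=\delta_0+\nu*g$. Hence, outside some finite set $\Lambda\ni0$,
$$w^+\le\nu*w^+,\qquad w^-\ge\nu*w^-,\qquad g=\nu*g .$$

Since $g$ and $w^-$ are positive, we can choose $C$ with $w^+\le Cg$ and $g\le Cw^-$ on $\Lambda$. Let $f$ be either $w^+-Cg$ or $g-Cw^-$. Then $f$ is bounded, because $\sum g=1/(1-M(0))$. Moreover $f\le0$ on $\Lambda$, and $f\le\nu*f$ off $\Lambda$. Its positive part therefore satisfies
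$$\sup f_+\le M(0)\,\sup f_+ .$$
As $M(0)<1$, we get $f\le0$ everywhere. Thus $w_k/(4C)\le g\le2Cw_k$. ∎

## 3. From one layer to several

We return to the setting of Theorem 1. By (A2) and (A3), the matrix $L(t)$ is irreducible and depends smoothly on $t$. Its simple eigenvalue $\rho(t)$ is therefore smooth too.

Let $\pi$ be the positive left eigenvector of $L(0)$ with sum $1$. The $i$-th row sum of $L(0)$ is $1/m_i$, so (A1) gives
$$\rho(0)=\sum_i\pi_i/m_i<1.\tag{6}$$

Start the killed walk at $o$. Let $\nu(z)$ be the probability that it returns to layer 1 at a positive time, and that its first return is at $(z,1)$. Cutting paths at their visits to layer 1 gives
$$G_1=\sum_{n\ge0}\nu^{*n}.$$
As in Section 2, let $M$ be the Laplace transform of $\nu$.

**Lemma 3.** *The quantities $M(t)-1$ and $\rho(t)-1$ have the same sign, and $M$ is finite on a neighbourhood of $\mathcal T$. At each point of $\{\rho=1\}$, the vector $\nabla M$ is a positive multiple of $\nabla\rho$.*

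**Proof.** If $p=1$, then $M=\rho$. Otherwise split off the first row and column,
$$L(t)=\begin{pmatrix}L_{11}&b\\ b'&Q\end{pmatrix},$$
and let $\sigma(t)$ be the spectral radius of $Q$. The function $\sigma$ is continuous, and $\sigma<\rho$ by the Perron–Frobenius theorem. For $\theta>0$ put
$$\Phi(t,\theta)=\theta^{-1}L_{11}+\sum_{n\ge2}\theta^{-n}\,bQ^{n-2}b'\ \in(0,\infty].$$
Summing over the time of first return gives $M(t)=\Phi(t,1)$. On the open set $\{\theta>\sigma(t)\}$,
$$\Phi(t,\theta)=\theta^{-1}\big(L_{11}+b(\theta I-Q)^{-1}b'\big),$$
so $\Phi$ is finite and smooth there, with $\partial_\theta\Phi<0$. In particular $M$ is finite on the open set $\{\sigma<1\}$, which contains $\mathcal T$.

Write the positive right eigenvector of $L(t)$ as $(1,\psi)$. Then $\rho=L_{11}+b\psi$ and $\rho\psi=b'+Q\psi$. Eliminating $\psi$ gives
$$\Phi(t,\rho(t))=1 .$$
Since $\Phi$ decreases in $\theta$, strictly where it is finite, $\Phi(t,1)-1$ has the sign of $\rho(t)-1$. Differentiating the last display at a point where $\rho=1$ gives $\nabla M=-\partial_\theta\Phi\;\nabla\rho$. ∎

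By Lemma 3, (6) and (A2), the measure $\nu$ satisfies the hypotheses of Proposition 2, with $K=\mathcal T$ and $g=G_1$. This has two consequences.

First, $\Gamma=\nabla M/|\nabla M|$ on $\{\rho=1\}=\{M=1\}$. By (1) and (2), $\Gamma$ is well defined and has the continuous inverse $u\mapsto t(u)$. Hence $\Gamma^{-1}(u)\cdot u=h(u)\asymp1$ on the sphere. This proves the first assertion of Theorem 1.

Second, $G_1\asymp w_k$ on $\mathbb Z^d$, and the other layers are comparable to the first. Indeed, given $i$ and $j$, choose $n$ with $P^n((0,i),(0,j))>0$. The entrywise inequality $G\ge GP^n$ gives
$$G_j(x)\ge P^n((0,i),(0,j))\,G_i(x).$$
So $G_j\asymp w_k$ for every $j$. With $\phi(y)=y+k\log(2+y)$, this reads
$$\log G_j(x)=-\phi(h(x))+O(1).\tag{7}$$
Since $\phi\circ h$ is Lipschitz, (7) also holds on all of $\mathbb R^d$ for the extension of $G_j$.

## 4. Proof of Theorem 1

**Part (a).** By translation invariance, every row sum and every column sum of $G$ is at most
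$$\Sigma:=\sum_{i,j}\sum_{n\ge0}\big(L(0)^n\big)_{ij},$$
which is finite by (6). Put $\alpha=\Sigma\max_i\kappa_i$ and $\beta=\min_i\kappa_i$.

After any finite sequence of topplings, let $s\ge0$ be the configuration. Let $v$ record the total amount each site has lost by toppling, including leakage. As row vectors, $s=N\delta_o-v(I-P)$. Multiplying on the right by $G$, with all sums absolutely convergent, gives
$$NG(o,\cdot)-v=sG\ge0 .$$
So $v$ has total mass at most $N\Sigma$. Each toppling adds at least $\beta$ to that mass, and hence the process stops.

At the end $s\le\max_i\kappa_i$, so
$$0\le NG_j(x)-v(x,j)\le\alpha .$$
If $x\notin S_N^j$, then $v(x,j)=0$, so $NG_j(x)\le\alpha$. If $x\in S_N^j$, then $v(x,j)\ge\beta$, so $NG_j(x)\ge\beta$. Thus
$$\{x\in\mathbb Z^d:NG_j(x)>\alpha\}\ \subset\ S_N^j\ \subset\ \{x\in\mathbb Z^d:NG_j(x)\ge\beta\}.\tag{8}$$
By the definition of the radii, this proves (a).

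**Part (b).** Fix any $\alpha,\beta>0$. We have $\phi(\ell_N)=\log N+o(1)$, so (7) gives
$$\log\big(NG_j(x)\big)=\phi(\ell_N)-\phi(h(x))+O(1),$$
uniformly in $x\in\mathbb R^d$ and large $N$. Since $\phi'\ge1$, there is a constant $A$ such that, for all large $N$,
$$\begin{aligned}h(x)\le\ell_N-A&\ \Longrightarrow\ NG_j(x)>\max(\alpha,\beta),\\ h(x)\ge\ell_N+A&\ \Longrightarrow\ NG_j(x)<\min(\alpha,\beta).\end{aligned}\tag{9}$$
Taking $x=ru$, we find
$$r_{N,u},\,R_{N,u}\in\left[\frac{\ell_N-A}{h(u)},\ \frac{\ell_N+A}{h(u)}\right].$$
As $h(u)=\Gamma^{-1}(u)\cdot u$ is bounded away from $0$, this proves the expansion and the uniform limits. It also bounds $R_{N,u}-r_{N,u}$ uniformly for $N\ge N_0$, say. For $N<N_0$ we have $R_{N,u}-r_{N,u}\le R_{N_0,u}$, which is bounded in $u$.

**Part (c).** The inclusions follow from (8) and (9). Since $h$ is Lipschitz, filling in the unit cube around each lattice point gives, for some constant $A'$ and all large $N$,
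$$(\ell_N-A')B\ \subset\ S_N^j+\big[-\tfrac12,\tfrac12\big]^d\ \subset\ (\ell_N+A')B .$$
After division by $\log N$, the inner and outer radii in direction $u$ are $(\ell_N\mp A')/(h(u)\log N)$. Both tend to $1/h(u)$ uniformly in $u$. This is uniform convergence in the sense of [BBMR, §5.1]. Since $B$ is bounded, the same inclusions give convergence of $S_N^j/\log N$ to $B$ in Hausdorff distance.

Finally, $B$ is convex because $h$ is, and $\partial B=\{u/h(u):u\in\mathbb S^{d-1}\}=\mathcal C$. ∎
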